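\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ques}[thm]{\bf Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\modl}{\ (\mathrm{mod}\ \ell)}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
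\DeclareMathOperator{\Frob}{Frob}

\begin{document}
\title{A short proof of the Ribet--Yoo theorem on non-optimal levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $\ell\geq 5$. Ribet and Yoo found conditions under which a weight two newform, of prescribed square-free level and with prescribed $U_p$-eigenvalues, can be chosen to have a reducible mod $\ell$ Galois representation. We prove every case of their theorem by linear algebra on the class sets of definite quaternion algebras, without Jacobians or Shimura curves. In a final section, which that proof does not use, we remove the conjectural hypothesis from Yoo's classification of such levels.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A mod $\ell$ Galois representation that comes from one newform usually comes from many, of various levels. For irreducible representations these levels are understood through the work of Ribet \cite{R84} and of Diamond and Taylor \cite{DT94}. The reducible case begins with Mazur \cite{M77}, who treated prime level.

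Throughout, $\ell\geq 5$ is a prime, and newforms are normalized, of weight two and of trivial character. Let $p_1,\dots,p_t$ be distinct primes other than $\ell$, and let $1\leq s\leq t$.

\begin{ques}
When does some newform of level $p_1\cdots p_t$, with $U_p$-eigenvalue $1$ at $p_1,\dots,p_s$ and $-1$ at $p_{s+1},\dots,p_t$, have a reducible mod $\ell$ representation?
\end{ques}

If there is such a newform, the tuple $(p_1,\dots,p_t)$ is called \emph{admissible for $s$}. Our aim is a short proof of the main theorem of Yoo's paper \cite[Theorems 1.3 and 6.4]{Y19}, in which cases (1), (3) and (6) are due to Ribet.

\begin{thm}[Sufficient conditions; Ribet, Yoo]\label{thm:main}
Each of the following implies that $(p_1,\dots,p_t)$ is admissible for $s$.
\begin{enumerate}
\item $s=t$ is odd, and $\ell\mid\prod_{i}(p_i-1)$.
\item $s=t\geq 4$ is even, $p_1\equiv 1\modl$, and $T_{p_t}-p_t-1$ does not generate the ideal $IR$ defined below.
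\item $t$ is even, $s=t-1$, and $p_t\equiv -1\modl$.
\item $s=1<t$, and $p_2\equiv\dots\equiv p_t\equiv -1\modl$.
\item $s=2$, $t\geq 4$ is even, and $p_3\equiv\dots\equiv p_t\equiv -1\modl$.
\item $t$ is even, $s<t$, $p_t\equiv -1\modl$, and $(p_1,\dots,p_{t-1})$ is admissible for $s$.
\item $t$ is even, $s<t$, and $(p_2,\dots,p_t)$ is admissible for $s-1$.
\end{enumerate}
\end{thm}
\noindent In (2), consider the Hecke ring of the new subspace of level $D=p_1\cdots p_{t-1}$. The ideal $I$ is generated by $U_p-1$ for primes $p\mid D$ and $T_r-r-1$ for primes $r\nmid D$, and $R$ is the completion of the ring at $(\ell,I)$. (In \cite{Y19} the same ring is realized on a Shimura curve.)

The proof in \cite{Y19} finds Eisenstein maximal ideals in the component groups of Jacobians of Shimura curves. It needs the Deligne--Rapoport and Cerednik--Drinfeld models, Grothendieck's monodromy pairing, and Ribet's exact sequence \cite{R90}, generalized by Helm, which compares two Shimura curves in two different characteristics. We use none of these. Our tools are the Jacquet--Langlands correspondence and the mass formula, both also needed in \cite{Y19}, together with strong approximation and classical facts on modular forms mod $\ell$.

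The point is the following. On a definite quaternion algebra, the obstruction to level raising is Eisenstein, and for this reason one normally excludes all Eisenstein eigenvalues. But for an Eichler order over $\Q$ the obstruction consists of the constant functions alone, and it disappears if we ask for the $U_q$-eigenvalue $-1$. Every other Eisenstein eigenfunction can be raised. This gives one statement, Theorem \ref{thm:raise}, from which cases (2)--(7) follow.

Several ingredients come from earlier work. Level raising by Ihara's lemma and duality is due to Ribet \cite{R84}, and was carried out on definite quaternion algebras by Taylor \cite{T89} and Diamond--Taylor \cite{DT94}. Gaba and Popa \cite{GP18}, working with period polynomials in higher weight, arrange it as we do: they form an oldform with a prescribed sign, note that it is new mod $\ell$, and lift it. The proof of case (1) given here is Martin's \cite{Ma17}; he does not treat the eigenvalue $-1$. The order of the induction in cases (4) and (5) is Yoo's. For different approaches to Eisenstein congruences, see Wake and Wang-Erickson \cite{WWE21}, who remark that case (4) can be recovered from their $R=\T$ theorem, and Lang, Pollack and Wake \cite{LPW26}.

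The eigenvalue $-1$ turns out to be unobstructed on Shimura curves as well. This leads to the next result.

\begin{thm}\label{thm:classification}
Suppose that $s<t$, and that $t$ is even or $s+2\leq t$. Then $(p_1,\dots,p_t)$ is admissible for $s$ if and only if $p_{s+1}\equiv\dots\equiv p_t\equiv -1\modl$.
\end{thm}

Yoo proved this assuming a conjecture of Ribet on the kernel of a degeneracy map, which is related to the congruence subgroup problem \cite[Conjecture 1.4 and Theorem 1.6]{Y19}. We do not prove that conjecture, but only the part of it that is needed (Proposition \ref{prop:ihara2}). We know of no earlier unconditional proof of Theorem \ref{thm:classification}.

\medskip
Section \ref{sec:known} recalls the standard facts that we use, and Section \ref{sec:raise} proves the level raising theorem. Sections \ref{sec:less} and \ref{sec:equal} deduce Theorem \ref{thm:main}. Section \ref{sec:odd} and the appendix concern Theorem \ref{thm:classification} only.

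\subsection{Notation}
The letters $p$, $q$, $r$ denote primes. We fix embeddings of $\ov\Q$ in $\C$ and in $\ov\Q_\ell$, and $\equiv$ means congruence modulo the maximal ideal of $\ov\Z_\ell$. For a newform $f$, we write $a_n(f)$ for its coefficients and $\ov\rho_f$ for its semisimple mod $\ell$ representation. The mod $\ell$ cyclotomic character is $\chi$. Given $(p_1,\dots,p_t)$ and $s$, we put
\begin{equation}\label{eq:lambda}
\lambda_r:=\begin{cases}
1 & \text{if } r\in\{p_1,\dots,p_s\},\\
-1 & \text{if } r\in\{p_{s+1},\dots,p_t\},\\
r+1 & \text{otherwise.}
\end{cases}
\end{equation}
Eigenvectors are non-zero by convention.

\section{Known results}\label{sec:known}

\subsection{Reducible representations and congruences}
\begin{prop}\label{prop:red}
For a newform $f$ of square-free level $N$ prime to $\ell$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\ov\rho_f$ is reducible;
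\item $a_r(f)\equiv r+1$ for all $r\nmid N$;
\item $a_r(f)\equiv r+1$ for all but finitely many $r$.
\end{enumerate}
\end{prop}
\begin{proof}
If (a) holds, then $\ov\rho_f\simeq 1\oplus\chi$ by \cite[Proposition 3.1]{BM16}, which gives (b) for $r\neq\ell$. By the theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{E92}, $a_\ell(f)$ is then a unit, congruent to the value at $\Frob_\ell$ of the constituent unramified at $\ell$. So $a_\ell(f)\equiv 1$. Clearly (b) implies (c), and (c) implies (a) by the Chebotarev and Brauer--Nesbitt theorems.
\end{proof}

We have $a_p(f)=\pm1$ for $p\mid N$, and $\ell$ is odd. Hence \emph{$(p_1,\dots,p_t)$ is admissible for $s$ exactly when some newform $f$ of level $p_1\cdots p_t$ satisfies $a_r(f)\equiv\lambda_r$ for all $r$.}

\begin{lem}[{Deligne--Serre, cf.\ \cite[Lemme 6.11]{DS74}}]\label{lem:DS}
Let $(T_i)$ be commuting endomorphisms of a free $\Z_\ell$-module $\Lambda$ of finite rank, and let $(c_i)$ be integers. Then $\Lambda/\ell\Lambda$ has an eigenvector with eigenvalues $c_i$ if and only if $\Lambda\otimes\ov\Q_\ell$ has an eigenvector with eigenvalues congruent to the $c_i$.
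\end{lem}
\noindent Indeed, each condition says that $\ell$ and the $T_i-c_i$ generate a proper ideal of $\Z_\ell[(T_i)]\subseteq\End(\Lambda)$.

\subsection{Functions on class sets}
Let $D$ be a product of an odd number of distinct primes, and let $B$ be the definite quaternion algebra over $\Q$ of discriminant $D$. Fix a maximal order $\cO$, and identify $\cO\otimes\Z_r$ with $M_2(\Z_r)$ for $r\nmid D$. For $M$ square-free and prime to $D$, let $K(M)\subseteq\wh\cO^\times$ consist of the elements that are upper triangular modulo $M$. The set
\[
\Cl(M):=B^\times\backslash\wh B^\times/K(M)
\]
is finite. Let $L(M)$ be the module of $\Z_\ell$-valued functions on it, and let $\one$ be the constant function $1$.

Let $e_x$ be the order of the finite group $(B^\times\cap xK(M)x^{-1})/\{\pm1\}$. A root of unity in $B$ has degree at most two over $\Q$, so $e_x$ is prime to $\ell$. Thus
\[
\langle\phi,\psi\rangle:=\sum_{x\in\Cl(M)}\frac{\phi(x)\psi(x)}{e_x}
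\]
is a perfect pairing on $L(M)$. We put $S(M):=\{\phi\in L(M):\langle\phi,\one\rangle=0\}$.

Let $w_r\in B_r^\times$ be a uniformizer if $r\mid D$, and $\left(\begin{smallmatrix}0&1\\ r&0\end{smallmatrix}\right)$ otherwise. Put $(W_r\phi)(x):=\phi(xw_r)$. For $r\mid DM$, this is an involution of $L(M)$ that preserves the pairing. For $q\nmid DM$, the inclusion $L(M)\subseteq L(Mq)$ is adjoint to the trace
\[
\Tr_q:L(Mq)\to L(M),\qquad(\Tr_q\psi)(x):=\sum_{k\in K(M)/K(Mq)}\psi(xk),
\]
by the orbit--stabilizer formula. The sum has $q+1$ terms. The Hecke operators on $L(M)$ are
\[
T_r:=\Tr_r\circ W_r\quad(r\nmid DM),\qquad T_r:=W_r\quad(r\mid D),\qquad T_r:=-W_r\quad(r\mid M).
\]
They commute and are self-adjoint. Those with $r\neq q$ also commute with $W_q$, with $\Tr_q$ and with the inclusion $L(M)\subseteq L(Mq)$. We have $T_r\one=(r+1)\one$ for $r\nmid DM$, and $T_r\one=\one$ for $r\mid D$.

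We need three classical theorems. The first two are Eichler's mass formula and strong approximation, the latter combined with the norm theorem \cite[V.2.3, III.4.1, III.4.3]{V80}:
\begin{gather}
\langle\one,\one\rangle=\frac1{12}\prod_{p\mid D}(p-1)\qquad\text{in } L(1);\label{eq:mass}\\
\wh B^\times=B^\times\cdot\SL_2(\Q_q)\cdot K(M)\qquad\text{for } q\nmid D.\label{eq:SA}
\end{gather}
The third is the correspondence with classical forms \cite{JL70}; see also \cite{Ma20}.

\begin{thm}[Eichler, Jacquet--Langlands]\label{thm:JL}\leavevmode
\begin{enumerate}[(a)]
\item For each newform $f$ of level $DM$, there is an eigenvector in $S(M)\otimes\ov\Q_\ell$ on which every $T_r$ acts by $a_r(f)$.
\item Let $\psi\in S(M)\otimes\ov\Q_\ell$ be an eigenvector of all the $T_r$. Then there is a newform $g$ of level $Dd$, for some $d\mid M$, with $T_r\psi=a_r(g)\psi$ for all $r\nmid M/d$. If $q\mid M$ and $\Tr_q\psi=0$, then $q\mid d$.
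\item The Hecke module $S(1)\otimes\ov\Q_\ell$ is isomorphic to the new subspace of $S_2(\Gamma_0(D),\ov\Q_\ell)$.
\end{enumerate}
\end{thm}

\section{The level raising method}\label{sec:raise}
Keep $D$ and $M$ as above, and fix a prime $q\nmid DM$ and a sign $a=\pm1$. We study the map
\[
\iota:L(M)\to E:=\{\psi\in L(Mq):W_q\psi=-a\psi\},\qquad\iota\phi:=\phi-aW_q\phi.
\]

\begin{lem}[Ihara's lemma]\label{lem:ihara}
Over either of the fields $\Q_\ell$ and $\F_\ell$, the kernel of $\iota$ consists of the constant functions if $a=1$, and is zero if $a=-1$.
\end{lem}
\begin{proof}
Suppose that $\phi=aW_q\phi$. Then $\phi$ is right invariant under $\SL_2(\Z_q)$ and under $w_q\SL_2(\Z_q)w_q^{-1}$. These two groups generate $\SL_2(\Q_q)$, so $\phi$ is constant by \eqref{eq:SA}. Finally, $\iota\one=(1-a)\one$.
\end{proof}

Write $C_a$ for the kernel over $\F_\ell$, so that $C_1=\F_\ell\one$ and $C_{-1}=0$.

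\begin{thm}\label{thm:raise}
Let $(\lambda_r)_{r\neq q}$ be integers. Suppose that a function $\phi:\Cl(M)\to\F_\ell$ satisfies
\[
\phi\notin C_a,\qquad T_q\phi=a(q+1)\phi,\qquad(T_r-\lambda_r)\phi\in C_a\quad\text{for all } r\neq q.
\]
Then there is a newform $g$ of level $Dqd$, for some $d\mid M$, such that $a_q(g)=a$ and $a_r(g)\equiv\lambda_r$ for all $r\nmid qM/d$.
\end{thm}
\begin{proof}
Since $\ell$ is odd, $E$ is an orthogonal direct summand of $L(Mq)$, and so its pairing is perfect. The adjoint of $\iota$ is $2\Tr_q:E\to L(M)$. By Lemma \ref{lem:ihara}, $\iota$ has the same rank over $\F_\ell$ as over $\Q_\ell$, and therefore so does its adjoint. It follows that the direct summand
\[
\Lambda:=\ker(\Tr_q:E\to L(M))
\]
of $E$ reduces mod $\ell$ to the whole kernel of $\Tr_q$ on $E/\ell E$.

Now $\Tr_q(\iota\phi)=(q+1)\phi-aT_q\phi=0$, so $\iota\phi$ lies in $\Lambda/\ell\Lambda$. By the other two hypotheses, $\iota\phi\neq0$ and $T_r\iota\phi=\lambda_r\iota\phi$ for $r\neq q$. Lemma \ref{lem:DS} gives an eigenvector $\psi\in\Lambda\otimes\ov\Q_\ell$ of these $T_r$, with eigenvalues congruent to the $\lambda_r$. It satisfies $-W_q\psi=a\psi$ and $\Tr_q\psi=0$, whence also $\langle\psi,\one\rangle=0$. Apply Theorem \ref{thm:JL}(b) at level $Mq$.
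\end{proof}

\section{Admissible tuples for \texorpdfstring{$s<t$}{s<t}}\label{sec:less}
From now on $\lambda_r$ is given by \eqref{eq:lambda}. Suppose that $p_1\cdots p_t=DMq$, and that the tuple obtained by deleting $q$ is admissible, with the same signs at the remaining primes. Then Theorem \ref{thm:JL}(a) and Lemma \ref{lem:DS} provide $\phi:\Cl(M)\to\F_\ell$ with
\begin{equation}\label{eq:phi}
\phi\neq0,\qquad T_q\phi=(q+1)\phi,\qquad T_r\phi=\lambda_r\phi\quad\text{for all } r\neq q.
\end{equation}
Theorem \ref{thm:raise} applies to any such $\phi$ with $a=-1$ if $q\equiv-1$, and with $a=1$ if $\phi$ is not constant.

\begin{thm}\label{thm:even}
In cases (3), (6) and (7) of Theorem \ref{thm:main}, the tuple is admissible for $s$.
\end{thm}
\begin{proof}
We apply Theorem \ref{thm:raise} with $M=1$, so that the resulting newform has level $Dq$. In (3) and (6), take $D=p_1\cdots p_{t-1}$, $q=p_t$ and $a=-1$. In (3) the function $\one$ satisfies \eqref{eq:phi}, and in (6) the hypothesis provides $\phi$. In (7), take $D=p_2\cdots p_t$, $q=p_1$ and $a=1$. The hypothesis again provides $\phi$, and it is not constant because $W_{p_t}\phi=-\phi$.
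\end{proof}

For $s=1$ and odd $t$ we must exclude an oldform. The next lemma is a special case of a necessary condition due to Ribet \cite[Theorem 1.2]{Y19}, and we include a proof.

\begin{lem}\label{lem:minus}
Let $N$ be a product of $k\geq1$ distinct primes congruent to $-1$ mod $\ell$. If $g$ is a newform of level $N$ with $a_p(g)=-1$ for all $p\mid N$, then $\ov\rho_g$ is irreducible.
\end{lem}
\begin{proof}
Suppose not. Put $G(z):=-\frac1{24}+\sum_{n\geq1}\sigma_1(n)e^{2\pi inz}$ and $F(z):=\sum_{d\mid N}d\,G(dz)$. The constant term of $F$ is $-\frac1{24}\prod_{p\mid N}(p+1)\equiv0$. Its other coefficients are multiplicative. The Euler factors are those of $G$ away from $N$, and at $p\mid N$ the factor is
\[
\frac{1+pu}{(1-u)(1-pu)}\equiv\frac1{1+u}.
\]
So $F\equiv g$ by Proposition \ref{prop:red}. Each $d\,G(dz)-G(z)$ is a modular form of weight two on $\Gamma_0(N)$. Hence so is $h:=2^{-k}\bigl(g-(F-2^kG)\bigr)$, and $h\equiv G$.

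The level one Eisenstein series satisfy $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv-24G$, and as polynomials in $E_4$ and $E_6$ they are coprime mod $\ell$ \cite[Theorem 2]{SD73}. By the $q$-expansion principle \cite[\S1.6]{K73}, $E_{\ell+1}=-24hE_{\ell-1}$ as mod $\ell$ modular forms of weight $\ell+1$ on $\Gamma_0(N)$. So $E_{\ell+1}$ vanishes at the zeros of $E_{\ell-1}$, namely the supersingular curves. This contradicts coprimality.
\end{proof}

\begin{thm}\label{thm:s12}
In cases (4) and (5) of Theorem \ref{thm:main}, the tuple is admissible for $s$.
\end{thm}
\begin{proof}
We prove (4) by induction on $t$. Case (3) gives $t=2$, and case (6) gives the inductive step for even $t$. For odd $t\geq3$, take $D=p_2\cdots p_{t-1}$, $M=p_1$, $q=p_t$ and $a=-1$. The inductive hypothesis provides $\phi$ as in \eqref{eq:phi}. Theorem \ref{thm:raise} then gives a newform $g$ of level $Dq$ or $Dqp_1$, and $\ov\rho_g$ is reducible by Proposition \ref{prop:red}. Lemma \ref{lem:minus} excludes the level $Dq$. So $g$ has level $p_1\cdots p_t$, and $a_r(g)\equiv\lambda_r$ for all $r$.

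In (5), the tuple $(p_2,\dots,p_t)$ is admissible for $1$ by (4), and we apply (7).
\end{proof}

\section{Admissible tuples for \texorpdfstring{$s=t$}{s=t}}\label{sec:equal}
In this section $M=1$, and we write $L=L(1)$ and $S=S(1)$. Pairing with $\one$ gives an isomorphism $L/S\simeq\Z_\ell$.

\begin{thm}\label{thm:oddplus}
If $t$ is odd and $\ell\mid\prod_i(p_i-1)$, then $(p_1,\dots,p_t)$ is admissible for $t$.
\end{thm}
\begin{proof}[Proof, after Martin \cite{Ma17}]
Take $D=p_1\cdots p_t$. By \eqref{eq:mass} we have $\langle\one,\one\rangle\equiv0$, so the reduction of $\one$ lies in $S/\ell S$. Its eigenvalues are the $\lambda_r$. Apply Lemma \ref{lem:DS} and Theorem \ref{thm:JL}(b).
\end{proof}

\begin{thm}\label{thm:evenplus}
If $t$ is even and $\eta:=T_{p_t}-p_t-1$ does not generate $IR$, then $(p_1,\dots,p_t)$ is admissible for $t$.
\end{thm}
\begin{proof}
Take $D=p_1\cdots p_{t-1}$, $q=p_t$ and $a=1$. Let $\T\subseteq\End(L)$ be the $\Z_\ell$-algebra generated by the $T_r$. Define $I\subseteq\T$ by the same generators as in the introduction, and put $\m:=(\ell,I)$. We have $I\one=0$, and so $IL\subseteq S$ by self-adjointness. Since $\T$ is a product of local rings, $L_\m$ is a direct summand of $L$. It contains $\one$, and $L_\m/S_\m\simeq\Z_\ell$. By Theorem \ref{thm:JL}(c), the image of $\T$ in $\End(S_\m)$ is $R$.

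Let $V$ be the kernel of $\eta$ on $L_\m/\ell L_\m$. It contains $\F_\ell\one$, and we claim that it is larger. If not, the cokernel of $\eta$ mod $\ell$ is also one-dimensional, so $L_\m/\eta L_\m$ is a cyclic $\Z_\ell$-module. As it surjects onto $L_\m/S_\m\simeq\Z_\ell$, we get $\eta L_\m=S_\m$. Thus $\eta$ induces a surjection of $\T$-modules
\[
L_\m/S_\m\twoheadrightarrow S_\m/\eta S_\m,
\]
and the target is cyclic and killed by $I$. By Nakayama's lemma $S_\m$ is a cyclic $R$-module. Being faithful, it is isomorphic to $R$. Hence $I$ kills $R/\eta R$, that is, $IR=\eta R$. This contradicts the hypothesis and proves the claim.

So $V/\F_\ell\one$ is a non-zero finite module over the local ring $\T_\m$, and it has a non-zero element killed by $\m$. Any representative $\phi\in V$ of this element satisfies the hypotheses of Theorem \ref{thm:raise}, which gives the required newform.
\end{proof}

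\subsection{Proof of Theorem \ref{thm:main}}
Cases (1) and (2) follow from Theorems \ref{thm:oddplus} and \ref{thm:evenplus}. Cases (3), (6) and (7) are Theorem \ref{thm:even}, and cases (4) and (5) are Theorem \ref{thm:s12}. \qed

\section{More on admissible tuples for odd \texorpdfstring{$t$}{t}}\label{sec:odd}
We now prove Theorem \ref{thm:classification} by running the argument of Section \ref{sec:raise} on a Shimura curve. Let $D>1$ be a product of an even number of distinct primes other than $\ell$, and let $q\nmid D$ be a prime with $q\equiv-1\modl$. Let $X$ and $Y$ be the Shimura curves over $\Q$ of discriminant $D$ and of levels $1$ and $\Gamma_0(q)$. Let $w$ be the Atkin--Lehner involution of $Y$ at $q$. The degeneracy maps $Y\to X$ are $\alpha$ and $\beta=\alpha\circ w$. Let $J$ be the Jacobian of $X$.

\subsection{The kernel of \texorpdfstring{$\alpha^*+\beta^*$}{the degeneracy map}}
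The use of the Hasse invariant in the next proof comes from Diamond and Taylor \cite{DT94}. For the comparison of two invariant pluricanonical forms, see also Krishnamoorthy \cite[\S8]{Kr18}.

\begin{prop}\label{prop:ihara2}
Let $V$ be the group of $x\in J(\ov\Q)[\ell]$ such that $\alpha^*x+\beta^*x=0$ and $T_rx=(r+1)x$ for all $r\nmid Dq$. Then $V=0$.
\end{prop}
\begin{proof}
Suppose that $V\neq0$. The group $\Gal(\ov\Q/\Q)$ acts on $V$. By the Eichler--Shimura relation $\Frob_r^2-T_r\Frob_r+r=0$ and the Chebotarev theorem, every $\sigma$ satisfies $(\sigma-1)(\sigma-\chi(\sigma))=0$ on $V$. So $\ker\chi$ acts through an $\ell$-group, and has non-zero invariants. Applying the same relation to a generator of $\Gal(\Q(\mu_\ell)/\Q)$, we find a non-zero $x\in V$ on which Galois acts by $1$ or by $\chi$.

Pull $x$ back to the cover $\wt X\to X$ of Appendix \ref{app}. The degree is prime to $\ell$, so $x$ remains non-zero, and $\alpha^*x+\beta^*x=0$ holds on $\wt Y$.

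\emph{Reduction mod $q$.} The point $x$ extends to a section of $\Pic^0(\wt X)$ over the maximal unramified extension of $\Z_q$, with non-zero reduction $\ov x$. By (A2), the relation $\alpha^*\ov x+\beta^*\ov x=0$ holds on the special fiber, and pulling it back by $j$ gives $\ov x+F^*\ov x=0$. Now $F_*$ acts on points as $\Frob_q$, and $F_*F^*=q$. Hence $\Frob_qx=-qx=x$. Since $\chi(\Frob_q)=-1$, we conclude that $x$ is defined over $\Q$.

\emph{Reduction mod $\ell$.} Rational torsion of an abelian variety injects modulo an odd prime of good reduction \cite[Appendix]{K81}. So $x$ gives a divisor class $[\Delta]$ of order $\ell$ on $\wt X_{\ov\F_\ell}$. If $\ell\Delta=\operatorname{div}(u)$, then $\omega:=du/u$ is a non-zero regular differential \cite[Proposition 10]{S58}. This construction is additive and commutes with pullback, so $\alpha^*\omega=-\beta^*\omega$.

Let $H$ be the Hasse invariant of (A3). The maps $\alpha$ and $\beta$ are \'etale, and supersingularity is preserved by isogeny, so $\alpha^*H$ and $\beta^*H$ have the same divisor. The rational function $v:=H/\omega^{(\ell-1)/2}$ therefore satisfies $\alpha^*v=c\,\beta^*v$ for some $c\in\ov\F_\ell^\times$. Choose $m\geq1$ with $c^m=1$. Then $v^m\circ\alpha=v^m\circ\beta$, so $v^m$ takes a single value on the infinite set in (A4). Thus $v$ is constant, and every zero of $H$ has multiplicity at least $(\ell-1)/2\geq2$. This contradicts (A3).
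\end{proof}

\subsection{Proof of Theorem \ref{thm:classification}}
We first show that case (6) of Theorem \ref{thm:main} needs no parity assumption. This was proved conditionally in \cite[Theorem 1.5]{Y19}.

\begin{thm}\label{thm:append}
Let $t$ be odd and $s<t$. If $(p_1,\dots,p_{t-1})$ is admissible for $s$ and $p_t\equiv-1\modl$, then $(p_1,\dots,p_t)$ is admissible for $s$.
\end{thm}
\begin{proof}
Take $D=p_1\cdots p_{t-1}$ and $q=p_t$. Put $L:=H^1(X(\C),\Z_\ell)$ and $E:=H^1(Y(\C),\Z_\ell)^{w=1}$, and let $\iota:=\alpha^*+\beta^*:L\to E$. The cup product is perfect on both modules, the adjoint of $\iota$ is $2\alpha_*$, and $\alpha_*\iota=q+1+T_q$. For $p\mid D$, let $T_p$ act by the Atkin--Lehner involution of the curve. By the Jacquet--Langlands correspondence, the systems of eigenvalues in $L\otimes\ov\Q_\ell$ are those of the newforms of level $D$. Those of the $T_r$, $r\neq q$, in $\ker(\alpha_*|_E)\otimes\ov\Q_\ell$ come from the newforms of level $Dq$ with $a_q=-1$.

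Localize at $\m:=(\ell,\ T_r-\lambda_r:r\neq q)$. The $T_r$ are self-adjoint, so the pairings on $L_\m$ and $E_\m$ are still perfect. There is an isomorphism $L/\ell L\simeq J(\ov\Q)[\ell]$ compatible with pullbacks and Hecke operators. If $\iota$ had a kernel on $L_\m/\ell L_\m$, that kernel would contain a non-zero vector killed by $\m$, contrary to Proposition \ref{prop:ihara2}. By duality, $\alpha_*:E_\m\to L_\m$ is surjective. Its kernel $\Lambda$ thus reduces to the whole kernel mod $\ell$.

The hypothesis and Lemma \ref{lem:DS} give $\phi\in L_\m/\ell L_\m$ satisfying \eqref{eq:phi}. Then $\iota\phi\neq0$ and $\alpha_*\iota\phi=2(q+1)\phi=0$. So $\iota\phi$ is an eigenvector in $\Lambda/\ell\Lambda$, and Lemma \ref{lem:DS} gives the required newform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Necessity is Ribet's observation. If $a_p(f)=-1$, then the semisimplification of $\ov\rho_f$ at $p$ is unramified with Frobenius trace $-(p+1)$. For $1\oplus\chi$ this trace is $p+1$, so $p\equiv-1$.

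Conversely, assume the congruences. By Theorems \ref{thm:main}(6) and \ref{thm:append}, a tuple admissible for $s$ stays so when a further prime congruent to $-1$ is appended. If $s$ is odd, we start from $(p_1,\dots,p_{s+1})$, which is admissible for $s$ by Theorem \ref{thm:main}(3). If $s$ is even, then $t\geq s+2$. The odd case shows that $(p_2,\dots,p_{s+2})$ is admissible for $s-1$. So $(p_1,\dots,p_{s+2})$ is admissible for $s$ by Theorem \ref{thm:main}(7), and we start from there.
\end{proof}

\appendix
\section{Shimura curves modulo \texorpdfstring{$q$ and $\ell$}{q and l}}\label{app}
We list the standard facts used in Proposition \ref{prop:ihara2}; see \cite{DT94} and \cite{Bu97}. Choose a prime $n\geq5$ with $n\nmid Dq$ and $n\equiv2\modl$. Let $\wt X$ classify false elliptic curves $A$ of discriminant $D$ with a $\Gamma_1(n)$-structure $P$. Let $\wt Y$ classify, in addition, a $\Gamma_0(q)$-structure $C$. The map $\wt X\to X$ has degree $(n^2-1)/2$, which is prime to $\ell$. The degeneracy maps lift to $\alpha(A,P,C)=(A,P)$ and $\beta(A,P,C)=(A/C,\,P\bmod C)$.

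\begin{enumerate}[label=(A\arabic*)]
\item The curves $\wt X$ over $\Z[1/Dn]$ and $\wt Y$ over $\Z[1/Dnq]$ are smooth and proper, with geometrically connected fibers. Over $\Z[1/Dnq]$, the maps $\alpha$ and $\beta$ are finite \'etale.
\item Over $\Z_q$, the curve $\wt Y$ has a proper semistable model to which $\alpha$ and $\beta$ extend \cite[Theorem 4.7]{Bu97}. In particular its $\Pic^0$ is separated \cite[\S9.4]{BLR}. Taking for $C$ the kernel of Frobenius defines $j:\wt X_{\F_q}\to\wt Y_{\F_q}$, with $\alpha\circ j$ the identity and $\beta\circ j$ the Frobenius map $F$.
\item Through the Kodaira--Spencer isomorphism, the Hasse invariant is a section $H$ of $(\Omega^1)^{\otimes(\ell-1)/2}$ on $\wt X_{\ov\F_\ell}$. Its zeros are simple. They are exactly the supersingular points, and such points exist.
\item The orbit of an ordinary point of $\wt X(\ov\F_\ell)$ under the iterates of the correspondence $\beta\circ\alpha^{-1}$ is infinite. Indeed, the endomorphism rings of the false elliptic curves in this orbit are orders in one imaginary quadratic field, with conductors divisible by arbitrarily high powers of $q$.
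\end{enumerate}

\end{document}
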